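\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\Gr}{\operatorname{Gr}}
\newtheorem{lemma}{Lemma}
\newtheorem*{propA}{Proposition A}
\newtheorem*{propB}{Proposition B}
\newtheorem*{theorem}{Theorem}

\title[Cohomology ring of the Hilbert scheme]
{On the cohomology ring of the Hilbert scheme of $\CC^2$: a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Vasserot \cite{V} and Lehn--Sorger
\cite{LS} that the cohomology ring of the Hilbert scheme of $n$ points in
$\CC^2$ is the associated graded ring of the center of $\CC[S_n]$. Two
elementary lemmas on permutations reduce the theorem to the classical formula
for the Betti numbers. In contrast with \cite{LS,V}, no Heisenberg operator
appears. In contrast with \cite[\S1.6]{KS}, we do not use the localization
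theorem, the generation of the cohomology by Chern classes, or the
classification of the simple $S_n$-modules.

\medskip
\noindent\textsc{Abstract (French version).}
Le th\'eor\`eme de Vasserot et de Lehn--Sorger est d\'eduit, par un compte de
dimensions, des nombres de Betti du sch\'ema de Hilbert et de deux lemmes
\'el\'ementaires sur les permutations.
\end{abstract}

\maketitle

\section*{A. Background and notation}

\subsection*{A.1}
Fix $n\geq1$. The Hilbert scheme $X_n$ parametrizes the ideals of codimension
$n$ in $\CC[x,y]$. It carries the tautological bundle $\V$, whose fiber at $I$
is $\CC[x,y]/I$. Cohomology has complex coefficients unless otherwise stated.

Let $\Pi_n$ be the set of partitions of $n$. A partition $\lambda$ has
$l(\lambda)$ parts, and its diagram consists of the boxes $(i,j)$ with
$1\leq j\leq\lambda_i$. The content of the box $(i,j)$ is $j-i$. Let
$\xi_\lambda\in X_n$ be the ideal spanned by the monomials $x^{j-1}y^{i-1}$
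with $(i,j)$ outside the diagram.

Let $\Lambda=\CC[e_1,\dots,e_n]$ be the ring of symmetric polynomials in $n$
variables, the $e_p$ being the elementary ones. For $f\in\Lambda$, write
$f(\lambda)$ for the value of $f$ at the $n$ contents of $\lambda$.

\subsection*{A.2}
For $\sigma\in S_n$ of cycle type $\lambda$, put $|\sigma|=n-l(\lambda)$. This
is the least number of transpositions with product $\sigma$. Let $Z_n$ be the
center of $\CC[S_n]$, and let $F_p\subseteq Z_n$ be spanned by the sums of the
conjugacy classes on which $|\sigma|\leq p$. Then $F_pF_q\subseteq F_{p+q}$ and
\[
\dim F_p=\#\{\lambda\in\Pi_n : n-l(\lambda)\leq p\}.
\]
The ring $\Gr^F=\bigoplus_{p\geq0}F_p/F_{p-1}$ is graded by placing
$F_p/F_{p-1}$ in degree $2p$.

\subsection*{A.3}
The only result on the topology of $X_n$ that we need is the following one of
Ellingsrud and Str{\o}mme \cite{ES1}. We recall the standard argument, after
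\cite[Chapters 5 and 7]{N}.

\begin{propA}
The odd cohomology of $X_n$ vanishes, and $\dim H^{2k}(X_n)$ is the number of
partitions of $n$ with $n-k$ parts.
\end{propA}

\begin{proof}
The variety $X_n$ is smooth of dimension $2n$, it is projective over
$(\CC^2)^n/S_n$, and $dx\wedge dy$ induces a symplectic form on it (see
\cite[Chapter 1]{N}). The torus $(\CC^\times)^2$ scales the coordinates of the
plane, and its fixed points in $X_n$ are the $\xi_\lambda$. For $N\gg0$ the
subgroup $\{(z,z^N)\}$ has the same fixed points, and each of its orbits has a
limit as $z\to0$. By the theorem of Bia{\l}ynicki-Birula \cite{BB}, the
attracting sets pave $X_n$ by affine spaces, and the dimension of the cell of
$\xi_\lambda$ is the number of weights $(a,b)$ of $T_{\xi_\lambda}X_n$ with
$a+Nb>0$. So there is no odd cohomology, and $\dim H^{2k}(X_n)$ is the number
of cells of codimension $k$.

The symplectic form pairs the weight $(a,b)$ with $(1-a,1-b)$. Hence exactly
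$n$ weights have $b>0$. The weights with $b=0$ are those of the tangent space
to the fixed locus of the second factor of the torus. This smooth locus
consists of the ideals $\bigoplus_{i\geq1}g_i\CC[x]y^{i-1}$ in $X_n$, where
$g_i\in\CC[x]$ is monic and $g_{i+1}$ divides $g_i$. Its component through
$\xi_\lambda$ is given by $\deg g_i=\lambda_i$. It is parametrized by the monic
polynomials $g_i/g_{i+1}$, so it has dimension $\lambda_1$, and the first
factor contracts it to $\xi_\lambda$. Thus the cell has dimension
$n+\lambda_1$, and codimension $n-\lambda_1$. Transposing $\lambda$ gives the
claim.
\end{proof}

\section*{B. The center and the equivariant cohomology of $X_n$}

\subsection*{B.1}
The Jucys--Murphy elements are $J_k=\sum_{a<k}(a\,k)$, for $1\leq k\leq n$.
They commute with each other, since $J_k$ centralizes $S_{k-1}$. A permutation
in $S_k\setminus S_{k-1}$ is uniquely a product $\tau\cdot(a\,k)$ with
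$\tau\in S_{k-1}$ and $a<k$. This product inserts $k$ into a cycle of $\tau$,
so $|\tau\cdot(a\,k)|=|\tau|+1$. By induction,
\[
(1+uJ_1)\cdots(1+uJ_n)=\sum_{\sigma\in S_n}u^{|\sigma|}\sigma. \tag{B.2}
\]
The right side is central. Therefore $f\mapsto f(J)=f(J_1,\dots,J_n)$ is an
algebra homomorphism $\Lambda\to Z_n$. The next two lemmas are classical (see
\cite{FH,J,M}); we prove them in full.

\begin{lemma}
Every element of $F_p$ has the form $f(J)$, with $f\in\Lambda$ of degree at
most $p$.
\end{lemma}

\begin{proof}
Let $c$ be the sum of the conjugacy class whose nontrivial cycles have lengths
$\mu_1+1,\dots,\mu_r+1$, and put $d=\mu_1+\dots+\mu_r$. The permutations
$\sigma$ in this class satisfy $|\sigma|=d$ and move $d+r$ letters. We show, by
induction on the number of moved letters, that $c=f(J)$ with $\deg f\leq d$.
If $r=0$, take $f=1$.

Otherwise let $m_\mu\in\Lambda$ be the monomial symmetric polynomial with
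exponents $\mu_1,\dots,\mu_r$. Expanded, $m_\mu(J)$ is the sum of all words
made of $r$ blocks
\[
(a_1\,k)(a_2\,k)\cdots(a_s\,k),\qquad a_1,\dots,a_s<k,
\]
where $k$ increases strictly from each block to the next and the lengths $s$
are the $\mu_i$ in some order. Such a word has $d$ transpositions and involves
at most $d+r$ letters.

A block with distinct letters equals the cycle $(k\,a_s\cdots a_1)$. Every
cycle is obtained in this way exactly once, $k$ being its largest letter. Hence
the words which involve exactly $d+r$ letters add up to $c$. The other words
move fewer letters, and their sum $m_\mu(J)-c$ is central. It is therefore an
integral combination of class sums which lie in $F_d$ and to which the
induction hypothesis applies.
\end{proof}

\begin{lemma}
For each simple $\CC[S_n]$-module $L$ there is a partition $\lambda_L\in\Pi_n$
such that $f(J)$ acts on $L$ by the scalar $f(\lambda_L)$, for all
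$f\in\Lambda$.
\end{lemma}

\begin{proof}
A Young subgroup is a product $\prod_RS_R$, where $R$ runs over the parts of a
set partition of $\{1,\dots,n\}$. Among the Young subgroups which fix a nonzero
vector of $L$ (the trivial group is one), choose $G$ of largest order. Let
$v\neq0$ be fixed by $G$. After conjugation, the parts $R$ are the rows of the
diagram of some $\lambda\in\Pi_n$, whose boxes are numbered $1,\dots,n$ row
after row, from left to right.

Let $k$ be the number in the box $(i,j)$, and let $R$ be one of the $i-1$
earlier rows. Moving $k$ into $R$ gives a Young subgroup $G'$ with
$\#G'/\#G=(\#R+1)/\lambda_i>1$. Since $S_R$ fixes $v$, we have
\[
v+\sum_{a\in R}(a\,k)v=\frac1{\#S_R}\sum_{\sigma\in S_{R\cup\{k\}}}\sigma v .
\]
This vector is fixed by $S_{R\cup\{k\}}$. It is also fixed by the other factors
of $G'$, which commute with $S_{R\cup\{k\}}$ and fix $v$. By the choice of $G$,
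it is zero.

So each earlier row contributes $-v$ to $J_kv$, while each of the $j-1$ letters
to the left of $k$ contributes $v$. Thus $J_kv=(j-i)v$, and
$f(J)v=f(\lambda)v$. The central element $f(J)$ acts on $L$ by a scalar, so we
may take $\lambda_L=\lambda$.
\end{proof}

\subsection*{B.3}
Let $T=\CC^\times$ act on the algebra $\CC[x,y]$, with $x$ of weight $1$ and
$y$ of weight $-1$. Then $T$ acts on $X_n$ and on $\V$. Write
$H^*_T=H^*(ET\times_TX_n)$, and let $t\in H^2(BT)$ be the first Chern class of
the character of weight $1$. The Gysin sequence of the $T$-bundle
$ET\times X_n\to ET\times_TX_n$ is
\[
H^{k-1}(X_n)\longrightarrow H_T^{k-2}\xrightarrow{\ t\ }H_T^k
\longrightarrow H^k(X_n)\longrightarrow H_T^{k-1}.
\]
For odd $k$, Proposition A gives $H^k_T=tH_T^{k-2}$, so $H_T^k=0$ by induction.
In even degrees we are left with the exact sequences
\[
0\longrightarrow H_T^{2p-2}\xrightarrow{\ t\ }H_T^{2p}
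\longrightarrow H^{2p}(X_n)\longrightarrow0 .
\]
With Proposition A and A.2, they yield an isomorphism of graded rings and an
equality of dimensions:
\[
H^*(X_n)\simeq H_T^*/tH_T^*,\qquad \dim H_T^{2p}=\dim F_p. \tag{B.4}
\]

Let $f\mapsto f(\V)$ be the algebra homomorphism $\Lambda\to H_T^*$ which takes
$e_p$ to the equivariant Chern class $c_p^T(\V)$. Restricting to the fixed
point $\xi_\lambda$ and setting $t=1$ gives an algebra homomorphism
$\varepsilon_\lambda:H_T^*\to\CC[t]\to\CC$. The fiber of $\V$ at $\xi_\lambda$
has a basis of monomials $x^{j-1}y^{i-1}$ indexed by the boxes of $\lambda$,
so its weights are the contents of $\lambda$. Hence
\[
\varepsilon_\lambda(t)=1,\qquad \varepsilon_\lambda(f(\V))=f(\lambda).\tag{B.5}
\]

\begin{propB}
{\rm(i)} There is an algebra homomorphism $\phi:H_T^*\to Z_n$ with
$\phi(t)=1$ and $\phi(f(\V))=f(J)$ for all $f\in\Lambda$.

{\rm(ii)} For each $p\geq0$, it maps $H_T^{2p}$ bijectively onto $F_p$.
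\end{propB}

\begin{proof}
As for any finite group, the action on the simple modules identifies the
algebra $Z_n$ with $\prod_L\CC$. Define $\phi(\alpha)$ to be the central
element which acts on each $L$ by $\varepsilon_{\lambda_L}(\alpha)$. Then (i)
follows from (B.5) and Lemma 2.

By Lemma 1, any element of $F_p$ can be written
\[
\sum_{d\leq p}f_d(J)=\phi\Bigl(\sum_{d\leq p}t^{p-d}f_d(\V)\Bigr),
\]
with $f_d\in\Lambda$ homogeneous of degree $d$. Thus
$F_p\subseteq\phi(H_T^{2p})$. By (B.4),
\[
\dim F_p\leq\dim\phi(H_T^{2p})\leq\dim H_T^{2p}=\dim F_p .
\]
Both inequalities are equalities, which is (ii).
\end{proof}

\section*{C. Theorem and remarks}

\subsection*{C.1}
We now obtain the theorem of \cite[C.1]{V}.

\begin{theorem}
There is an isomorphism of graded $\CC$-algebras $H^*(X_n)\simeq\Gr^F$. It
takes $c_p(\V)$ to the class of $\sum_{|\sigma|=p}\sigma$.
\end{theorem}

\begin{proof}
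Send $\alpha\in H_T^{2p}$ to the class of $\phi(\alpha)$ in $F_p/F_{p-1}$. By
Proposition B, this is a surjective homomorphism of graded algebras
$H_T^*\to\Gr^F$. Its kernel in degree $2p$ is $tH_T^{2p-2}$, because $\phi$ is
injective on $H_T^{2p}$ and $\phi(tH_T^{2p-2})=F_{p-1}$. Now apply (B.4). The
image of $c_p(\V)$ is the class of $e_p(J)$, which is given by (B.2).
\end{proof}

\subsection*{C.2}
Proposition B also identifies $H_T^*$ with the Rees algebra
$\bigoplus_pt^pF_p$. Its proof shows that $t$ and the classes $c_p^T(\V)$
generate $H^*_T$, so that the Chern classes of $\V$ generate $H^*(X_n)$.

The integral refinement in \cite{LS} follows if one quotes one more result: the
Chern classes of $\V$ generate the ring $H^*(X_n,\ZZ)$ (see \cite{ES2} and
\cite[\S4]{LS}). Indeed, the paving in A.3 shows that $H^*(X_n,\ZZ)$ has no
torsion and no odd part, so the short exact sequences in B.3 hold over $\ZZ$.
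Then $H_T^*(X_n,\ZZ)$ is the subring of $H_T^*$ generated by $t$ and the
$c_p^T(\V)$. The proof of Lemma 1 involves no division, so $\phi$ maps
$H_T^{2p}(X_n,\ZZ)$ bijectively onto $F_p\cap\ZZ[S_n]$. The argument of C.1
then identifies $H^*(X_n,\ZZ)$ with the associated graded ring of the center
of $\ZZ[S_n]$.

\medskip
\noindent\textbf{Remark.}
The proofs in \cite{LS,V}, and the recent one in \cite{T}, rest on Nakajima's
Heisenberg operators. They also match Nakajima's basis with the conjugacy
classes, a complement to the theorem which we do not treat. The proofs in
\cite{EG,GK} use deformation theory and apply to more general groups.

The closest earlier proof is the rank one case of Krylov and Shlykov's argument
for Gieseker varieties \cite[\S1.6]{KS} (see also \cite{SVV}). It embeds
$H_T^*$ and the Rees algebra in $\bigoplus_\lambda\CC[t]$, by localization and
by Specht modules respectively, and then compares generators. For this it must
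know beforehand that both rings are generated by the expected elements, which
it takes from \cite{MN} and \cite{Br}. Here generation is checked on the group
side only. The injectivity of the restriction to the fixed points and the
generation by Chern classes both come out of the dimension count. The count
does not even require $L\mapsto\lambda_L$ to be a bijection, which is why
Lemma 2 is all the representation theory of $S_n$ that we need.

\medskip
\noindent\textit{Attributions.}
{\small The match between the Chern roots of $\V$ and the $J_k$ was observed,
using Vasserot's isomorphism, by Li, Qin and Wang \cite[\S3.1]{LQW}, after a
computation of Lascoux and Thibon. The use of the torus $T$ and the passage
from $H^*_T$ to $H^*(X_n)$ are from \cite{V}. Bonnaf\'e and Shan \cite{BS} also
reduce an equality with a Rees algebra to one inclusion by comparing
dimensions; they do so for Calogero--Moser spaces, using localization and
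\cite{EG}. The proof of Lemma 1 is Murphy's triangularity argument \cite{M}.
That of Lemma 2 adapts his computation of $J_k$ on a row symmetrizer (see
\cite[Chapter 3]{Ma}).}

\end{document}
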